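\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\tpr}{\tilde{\mathbb{P}}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\re}{\operatorname{Re}}

\title{First passage time law for general L\'evy processes:\\
A criterion for a density, and its regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an arbitrary real L\'evy process $X$ and its first passage time $\tau_x$ at level $x>0$.
We show that $\tau_x$ has a density for every $x$ if and only if $X$ does not creep upwards or
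$X_t$ has a density for every $t>0$, and we locate the singular part of the law at each fixed
level. The density is jointly continuous when the transition densities are bounded, infinitely
differentiable under the Hartman--Wintner condition, and real analytic as soon as $X$ has a
Gaussian part, whatever its L\'evy measure.

\medskip\noindent
\textit{Keywords:} absolute continuity; creeping; first passage time law; L\'evy process.
\end{abstract}

\section{Introduction}

This paper determines which real L\'evy processes have first passage times with a density, and
studies how regular this density is.

Throughout, $X$ is a L\'evy process issued from $0$, $\tau_x$ is its first passage time at level
$x>0$, and densities are allowed to be defective.

When $X$ has no positive jumps, the identity
\begin{equation}\label{kendall}
t\,\pr(\tau_x\in dt)\,dx=x\,\pr(X_t\in dx)\,dt
\end{equation}
of Kendall, Zolotarev and Borovkov (see \cite{Be}, Corollary VII.3) reduces the problem to the law
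of $X_t$. When $X$ is a subordinator, Ascione \textit{et al.} \cite{AST} give sufficient conditions
for a smooth density.

With jumps of both signs, Coutin and Dorobantu \cite{CD} treat the sum of a Brownian motion with
drift and a compound Poisson process. They prove that the distribution function of $\tau_x$ is
differentiable on $[0,\infty)$ and compute its derivative. Coutin and Ngom \cite{CN} add that this
derivative is continuous. Both papers cut the path at its jump times, so they need a finite L\'evy
measure as well as a Gaussian part.

For a general L\'evy process, Doney and Rivero \cite{DR} show that passage by a jump always
contributes an absolutely continuous measure. Only the creeping part remains. They observe that it
can be singular, deduce from (\ref{kendall}) a criterion for one-sided jumps, and point out the lack
of a general result. Griffin and Maller \cite{GM} express the law of the creeping time through the
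renewal measure of the ladder process, and Chaumont \cite{Ch} relates the absolute continuity of that
measure to that of the semigroup. Together, these results tell when almost every level has a
density, but they do not decide the question at a prescribed level. For processes with bounded
transition densities, and under a mild extra assumption, Chaumont and Pellas \cite{CP} obtain a
continuous density for the creeping part; see also \cite{CM}.

Here we make no assumption on $X$ and work at each fixed level. For instance, if $X$ creeps upwards
and has unbounded variation, we find that the singular part of the law of $\tau_x$ has the same
support for all $x$: the time interval during which $X_t$ has no density. We then remove the finite
activity assumption from the differentiability and continuity results of \cite{CD,CN}, and strengthen
their conclusion to analyticity. Continuity and smoothness at positive times turn out not to need the
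Gaussian part either.

Section \ref{s2} states the results (Theorems \ref{th1} and \ref{th2}). The time $t=0$ is studied in
Section \ref{ss0}, the existence of a density in Sections \ref{ssac} and \ref{sssing}, and its
regularity in Sections \ref{sscont}--\ref{ssan}. The technical estimates are proved in the Appendix.

\section{First passage time law}\label{s2}

Let $\esp(e^{i\xi X_t})=e^{-t\psi(\xi)}$, where
\[
\psi(\xi)=-im\xi+\frac{\sigma^2\xi^2}{2}+\int\bigl(1-e^{i\xi y}+i\xi y\1_{\{|y|\le1\}}\bigr)\Pi(dy).
\]
We write $(\F_t)$ for the natural filtration, $\mu_t$ for the law of $X_t$,
$\bar X_t=\sup_{s\le t}X_s$ and $\tau_x=\inf\{t>0:X_t\ge x\}$. The creeping event is
\[
\Cr_x=\{\tau_x<\infty,\ X_{\tau_x-}=x\}.
\]
By quasi-left continuity, $\{\tau_x\le t\}=\{\bar X_t\ge x\}$ a.s., and $X_{\tau_x}=x$ a.s.\ on
$\Cr_x$. We say that $X$ \emph{creeps upwards} if $\pr(\Cr_x)>0$ for some $x>0$. This is the usual
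notion: compound Poisson processes do not creep, and any other process a.s.\ enters $[x,\infty)$ and
$(x,\infty)$ at the same time and does not jump onto $x$ (\cite{Sa}, Lemma 49.6; \cite{GM},
Section 5).

By the work of Millar \cite{Mi} and Vigon \cite{Vi} (see \cite{Ky}, Theorem 7.11), $X$ creeps upwards
in exactly three cases: $\sigma>0$; or $X$ has bounded variation and its drift
$c=m-\int_{|y|\le1}y\,\Pi(dy)$ is positive; or $\sigma=0$, $X$ has unbounded variation and
\begin{equation}\label{vigon}
\int_0^1\frac{u\,\Pi((u,\infty))}{\int_{(-1,0)}(y^2\wedge u|y|)\,\Pi(dy)}\,du<\infty.
\end{equation}
(The usual denominator $\int_0^u\int_v^1\Pi((-1,-w])\,dw\,dv$ is within a factor $2$ of this one.)

Let $\Sigma_x$ be the support in $(0,\infty)$ of the singular part, atoms included, of the law of
$\tau_x$ on $(0,\infty)$. Thus $\tau_x$ has a density if and only if $\Sigma_x=\emptyset$. With
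$\inf\emptyset=\infty$, set
\[
t_*=\inf\{t>0:\mu_t\text{ is absolutely continuous}\},
\]
so that $\mu_t$ is absolutely continuous for all $t>t_*$. In the bounded variation case we also need
a local version of $t_*$. For $y\in\R$, let $\theta(y)$ be the infimum of the $s>0$ for which $y$ has
an open neighbourhood on which the laws of all the variables $X_r-cr$, $r\ge s$, are absolutely
continuous.

\begin{theorem}\label{th1}
Let $X$ be a real L\'evy process and let $x>0$.
\begin{enumerate}
\item[(i)] If $X$ does not creep upwards, then $\Sigma_x=\emptyset$.
\item[(ii)] If $X$ creeps upwards and has unbounded variation, then $\Sigma_x=\{t>0:t\le t_*\}$.
\item[(iii)] If $X$ creeps upwards and has bounded variation, then $\theta\le\theta(0)=t_*$ and
\[
\{t>0:t<\theta(x-ct)\}\subset\Sigma_x\subset\{t>0:t\le\theta(x-ct)\}.
\]
\end{enumerate}
In particular, $\tau_x$ has a density for every $x>0$ if and only if $X$ does not creep upwards or
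$X_t$ has a density for every $t>0$.
\end{theorem}

For $q>0$, let $\kappa(q)=\pr(X_{\ee}+\bar X'_{\ee'}\ge0)$, where $X'$ is a copy of $X$, the times
$\ee,\ee'$ are exponential with parameter $q$, and $X,X',\ee,\ee'$ are independent.

\begin{theorem}\label{th2}
Let $X$ be a real L\'evy process.
\begin{enumerate}
\item[(i)] The distribution function of $\tau_x$ has a right derivative at $0$ if and only if
$\Pi(\{x\})=0$ or $\kappa=\lim_{q\to\infty}\kappa(q)$ exists. This derivative is
\[
f(0,x)=\Pi((x,\infty))+\kappa\,\Pi(\{x\}),
\]
the last term being $0$ if $\Pi(\{x\})=0$. If $\sigma>0$, then $\kappa=3/4$.
\item[(ii)] Suppose that
\begin{equation}\label{L1}
e^{-t\psi}\in L^1(\R)\quad\text{for every }t>0,
\end{equation}
that is, every $\mu_t$ has a bounded density. Then the $\tau_x$ have densities $f(\cdot,x)$ such that
$f$ is continuous on $(0,\infty)^2$ and bounded on $[t_0,\infty)\times(0,\infty)$ for every $t_0>0$.
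Conversely, if $X$ creeps upwards and the $\tau_x$ have densities bounded in this way, then
(\ref{L1}) holds.
\item[(iii)] If $\re\psi(\xi)/\log|\xi|\to\infty$ as $|\xi|\to\infty$ (the Hartman--Wintner
condition), then $f(\cdot,x)$ is $C^\infty$ on $(0,\infty)$ for every $x>0$.
\item[(iv)] If $\sigma>0$, then for every $x>0$ the function $f(\cdot,x)$ extends holomorphically to
$\{\re t>0\}$, and $f(t,x)\to f(0,x)=\Pi((x,\infty))+\frac34\Pi(\{x\})$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{th1}(i) is due to Doney and Rivero \cite{DR}, and the case $\Pi(\{x\})=0$ of Theorem
\ref{th2}(i) is classical. For $\sigma>0$ and finite $\Pi$, the value $f(0,x)$ is the one found in
\cite{CD}.

Theorem \ref{th1}(ii) is not vacuous. Orey's construction gives spectrally negative processes of
unbounded variation with $t_*=\infty$ (see \cite{Ch}, Section 3), and adding an independent compound
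Poisson process affects neither creeping nor $t_*$.

In case (iii), let $O$ be the union of the open intervals $(y,y+c\theta(y))$, $y\in\R$; it contains
$(0,ct_*)$. The theorem says that $\tau_x$ has no density if $x\in O$, and has one if $x$ is neither
in $O$ nor the right endpoint of a component of $O$. These endpoints, at most countably many, are the
only levels at which we do not decide whether a density exists.
\end{remark}

\begin{remark}
The logarithmic threshold in Theorem \ref{th2}(iii) cannot be lowered. If $X_t=t-\gamma_{Kt}$, with
$\gamma$ a standard gamma subordinator and $K>0$ arbitrary, then $\re\psi(\xi)\sim K\log|\xi|$. By
(\ref{kendall}),
\[
f(t,x)=\frac xt\,\frac{(t-x)^{Kt-1}e^{-(t-x)}}{\Gamma(Kt)}\,\1_{\{t>x\}},
\]
which is not $C^\infty$ at $t=x$. We do not claim that the condition is necessary for each individual
process. If $\gamma$ is replaced by a stable subordinator, then (iii) applies, but $f(\cdot,x)$
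vanishes on $(0,x)$ and is not analytic.
\end{remark}

We now collect some notation and known facts. The norm $\|\cdot\|$ is the total variation norm,
``null'' means Borel and Lebesgue negligible, and $C$ is a constant that may change from line to line.
For $\varepsilon>0$, let $B^\varepsilon_t$ be the sum of the jumps of modulus greater than
$\varepsilon$ up to time $t$, and let $Y^\varepsilon=X-B^\varepsilon$. These two L\'evy processes are
independent. Doob's inequality for $Y^1$ gives
\begin{equation}\label{small}
\esp\Bigl(1\wedge\sup_{s\le t}X_s^2\Bigr)\le Ct,\qquad t>0.
\end{equation}

\begin{enumerate}
\item[(F1)] If $X$ creeps upwards, then $\pr(\Cr_x)>0$ for all $x>0$, and
$\pr(\Cr_x,\tau_x<\delta)\to1$ as $x\downarrow0$, for every $\delta>0$. Moreover, the renewal measure
$U(dt,dx)$ of the ascending ladder process is a constant multiple of $\pr(\tau_x\in dt,\Cr_x)\,dx$
(\cite{GM}, Theorem 3.1 and the proof of Lemma 4.1).
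\item[(F2)] Let $X$ creep upwards, let $\ee$ be an independent exponential time with parameter $1$
and let $G=\sup\{s\le\ee:X_s=\bar X_s\}$. Then $(G,\bar X_{\ee})$ is independent of
$(\ee-G,X_{\ee}-\bar X_{\ee})$, and its law is a constant multiple of $e^{-t}U(dt,dx)$. This is the
Wiener--Hopf factorization (\cite{Be}, Chapter VI).
\item[(F3)] Let $(\ell_k)$ be a uniform stick-breaking of $[0,t]$: given $\ell_1,\dots,\ell_{k-1}$, the
length $\ell_k$ is uniform on $[0,t-\ell_1-\dots-\ell_{k-1}]$. Given $(\ell_k)$, let the $\zeta_k$ be
independent with laws $\mu_{\ell_k}$. Then $(\bar X_t,\bar X_t-X_t)$ has the same law as
$(\sum_k\zeta_k^+,\sum_k\zeta_k^-)$ (Pitman and Uribe Bravo \cite{PU}; for all L\'evy processes,
\cite{GCM}, Theorem 1).
\end{enumerate}

\subsection{The right derivative at $t=0$}\label{ss0}

We prove Theorem \ref{th2}(i). As in \cite{CD}, we split according to the number of jumps, but we
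count only those of $B^{x/4}$. Put $Y=Y^{x/4}$. When $Y$ first reaches $[x/4,\infty)$ it is at most
$x/2$. So the strong Markov property and (\ref{small}), applied to $Y$, give
\[
\pr(\bar Y_t\ge x)\le\pr(\bar Y_t\ge x/4)^2=O(t^2).
\]
The probability that $B^{x/4}$ jumps twice in $[0,t]$ is also $O(t^2)$. Hence
\[
\pr(\tau_x\le t)=\int_{|y|>x/4}\Pi(dy)\int_0^t\pr\Bigl(y+\sup_{s\le u\le t}Y_u\ge x\Bigr)ds+O(t^2).
\]
As $t\to0$, the inner probability tends to $1$ if $y>x$ and to $0$ if $y<x$, uniformly in $s\le t$.
For $y=x$ we use that $Y=X$ on $[0,t]$ with probability $1-O(t)$. Dominated convergence yields
\[
\pr(\tau_x\le t)=t\,\Pi((x,\infty))+\Pi(\{x\})\Lambda(t)+o(t),\qquad
\Lambda(t)=\int_0^t\pr\Bigl(\sup_{s\le u\le t}X_u\ge0\Bigr)ds.
\]
The function $\Lambda$ is nondecreasing. The supremum has the law of $X_s+\bar X'_{t-s}$, so
$q^2\int_0^\infty e^{-qt}\Lambda(t)\,dt=\kappa(q)$. By Karamata's Tauberian theorem,
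$\Lambda(t)/t\to\kappa$ as $t\downarrow0$ if and only if $\kappa(q)\to\kappa$ as $q\to\infty$.

If $\sigma>0$, then $(\sqrt q\,X_{t/q})_{t\ge0}$ converges in law to $\sigma W$, with $W$ a standard
Brownian motion. So $\kappa=\pr(W_{\ee}+\bar W'_{\ee'}\ge0)$, where $\ee,\ee'$ have parameter $1$. The
variable $W_{\ee}$ is symmetric, and $|W_{\ee}|$ and $\bar W'_{\ee'}$ are independent with the same
continuous law. Thus $\kappa=\frac12+\frac14$.

\subsection{Existence of a density}\label{ssac}

In this section we prove Theorem \ref{th1}(i) and the upper bounds on $\Sigma_x$ in (ii) and (iii).
As in \cite{DR}, the compensation formula gives
\begin{equation}\label{jump}
\pr(\tau_x\in dt,\ X_{\tau_x-}<x)=\esp\bigl(\1_{\{\tau_x>t\}}\Pi([x-X_t,\infty))\bigr)\,dt,
\end{equation}
which proves (i).

By Lemma \ref{l1} in the Appendix, applied to indicators of unit intervals,
$\int_0^\infty\pr(\tau_y\in N)\,dy=0$ for every null set $N\subset(0,\infty)$. The Markov property at
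time $s>0$ gives, for a Borel set $V$ and a null set $N\subset(s,\infty)$,
\[
\pr(\tau_x\in N,\ X_s\in V)\le\int_{V\cap(-\infty,x)}\pr(\tau_{x-z}\in N-s)\,\mu_s(dz).
\]
Therefore
\begin{equation}\label{ac}
\pr(\tau_x\in dt,\ \tau_x>s,\ X_s\in V)\ll dt
\quad\text{whenever $\mu_s$ is absolutely continuous on $V$.}
\end{equation}
Taking $V=\R$ and $s>t_*$, we get $\Sigma_x\subset\{t>0:t\le t_*\}$ for every L\'evy process.

Now let $X$ have bounded variation and let $t>\theta(x-ct)$. There are $s<t$ and an open set
$V\ni x-ct$ on which the law of $X_r-cr$ is absolutely continuous for all $r\ge s$. Choose an open
interval $I$ with $t\in I\subset(s,\infty)$ and $x-cI\subset V$. On $\{\tau_x\in I\}\cap\Cr_x$ we have
$X_{\tau_x-}-c\tau_x\in V$, so $X_r-cr\in V$ for some rational $r\in(s,\tau_x)$. By (\ref{ac}), summed
over these rationals, and by (\ref{jump}), the law of $\tau_x$ is absolutely continuous on $I$. Thus
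$t\notin\Sigma_x$.

\subsection{Existence of a singular part}\label{sssing}

Here $X$ creeps upwards and we prove the lower bounds on $\Sigma_x$. Clearly $\theta\le t_*$, so we
may assume $t_*>0$, which forces $\sigma=0$. The idea is that a creeping time with a density smooths
the later position of the process, whereas the small jumps can steer the process to the level without
smoothing its law.

The singular mass of a probability measure $\nu$ is $\sg(\nu)=\sup\{\nu(A):A\text{ null}\}$; we use
the same notation for a random variable with law $\nu$. Since translates of null sets are null,
\begin{equation}\label{conv}
\sg(\nu*\nu')\le\sg(\nu)\quad\text{for every probability measure }\nu'.
\end{equation}

\medskip\noindent
\textit{Step} 1: Let $I\subset(0,T)$ be an open interval. We prove that $I$ meets $\Sigma_x$ as soon
as there is a probability $\tpr$, absolutely continuous with respect to $\pr$ on $\F_T$, such that
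\begin{equation}\label{test}
\tpr(\tau_x\in I,\ \Cr_x)+\sg\bigl(\tpr(X_T\in\cdot)\bigr)>1.
\end{equation}

Let $R=\int_0^\infty e^{-t}\mu_t\,dt$ and let $A$ be null. By the strong Markov property,
$R(A+y)\ge\esp(e^{-\tau_y}\1_{\Cr_y})R(A)$ for $y>0$. The left side vanishes for almost every $y$, so
$R(A)=0$ by (F1). Hence every null set is $\mu_s$-negligible for almost every $s$.

Suppose that $I\cap\Sigma_x=\emptyset$. Then $\pr(\tau_x\in du,\Cr_x)$ has a density $g$ on $I$, and
for every null set $A$,
\[
\pr(X_T\in A,\ \tau_x\in I,\ \Cr_x)=\int_Ig(u)\,\mu_{T-u}(A-x)\,du=0.
\]
This event is then $\tpr$-negligible too, which contradicts (\ref{test}).

\medskip\noindent
\textit{Step} 2: We prove that the small jumps alone have an almost entirely singular law.

Since $\sigma=0$, the processes $B^{1/n}$, $n\ge1$, generate increasing $\sigma$-fields which together
determine $X$. By L\'evy's zero--one law, for every Borel set $A$ and every $r>0$,
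\begin{equation}\label{01}
\pr(b+Y^{1/n}_r\in A)\big|_{b=B^{1/n}_r}\longrightarrow\1_A(X_r)\quad\text{a.s.}
\end{equation}
If $r<t_*$, we can take $A$ null with $\mu_r(A)>0$. The left side is then at most $\sg(Y_r^{1/n})$, so
\begin{equation}\label{sing}
\sg(Y^{1/n}_r)\longrightarrow1,\qquad 0<r<t_*.
\end{equation}

\medskip\noindent
\textit{Step} 3: We prove (ii). Since $\Sigma_x$ is closed in $(0,\infty)$, it suffices to show that it
meets $I=(t_0,T)$ whenever $0<t_0<T<t_*$.

Fix $r\in(T,t_*)$ and, by (\ref{sing}), $\varepsilon\le1$ with $\sg(Y^\varepsilon_r)>3/4$. The
processes $Y^\varepsilon$ and $X$ agree up to a positive random time. So by (F1) there is
$\rho\in(0,x)$ such that, for every $y\in(0,\rho)$, the process $Y^\varepsilon$ creeps over $y$ before
time $T-t_0$ with probability greater than $3/4$. Set
\[
b=\frac{x-\rho/2}{t_0},\qquad\eta=1\wedge\frac{r-T}{t_0}.
\]
Let $0<\varepsilon'<\varepsilon$. As $\int_{|y|\le\varepsilon'}|y|\,\Pi(dy)=\infty$, there are a
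compact interval $J\subset[-\varepsilon',\varepsilon']\setminus\{0\}$ and $a\in[-\eta,\eta]$ with
\[
\esp(Y_1^{\varepsilon'})+a\int_Jy\,\Pi(dy)=b.
\]
Let $Z$ be obtained from $Y^{\varepsilon'}$ by replacing the compound Poisson process of its jumps in
$J$ by an independent one with L\'evy measure $(1+a)\1_J\Pi$. Then $Z_1$ has mean $b$ and variance at
most $2\int_{|y|\le\varepsilon'}y^2\,\Pi(dy)$. By Doob's inequality we can fix $\varepsilon'$ so small
that $\sup_{s\le t_0}|Z_s-bs|<\rho/2$ with probability greater than $3/4$. On this event,
$\sup_{s\le t_0}Z_s<x$ and $0<x-Z_{t_0}<\rho$.

Let $\tpr$ be the law of the process which follows $Z$ up to time $t_0$ and then has the increments of
an independent copy of $Y^\varepsilon$. By construction,
\[
\tpr(\tau_x\in I,\ \Cr_x)>9/16.
\]
On $[0,T]$, the laws $\tpr$ and $\pr$ differ only through the Poisson measure of the jumps in
$J\cup\{|y|>\varepsilon'\}$. Its intensity is finite and has been multiplied by a bounded function.
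Hence $\tpr\ll\pr$ on $\F_T$.

Under $\tpr$, the variable $X_T$ is infinitely divisible without Gaussian part, and its L\'evy measure
is at most $(T+\eta t_0)\1_{[-\varepsilon,\varepsilon]}\Pi\le r\1_{[-\varepsilon,\varepsilon]}\Pi$. Its
law is therefore a convolution factor of the law of $Y^\varepsilon_r$, and by (\ref{conv}) its singular
mass exceeds $3/4$. So (\ref{test}) holds.

\medskip\noindent
\textit{Step} 4: We prove (iii). Now $c>0$, and $\varepsilon$ tends to $0$ along the sequence $1/n$.
Almost surely, $Y^\varepsilon_s\to cs$ and $B^\varepsilon_s\to X_s-cs$, locally uniformly in $s$.

Let $r<t_*$ and let $V$ be a neighbourhood of $0$. By (\ref{sing}), the law of $Y_r^\varepsilon-cr$
charges a null subset of $V$ when $\varepsilon$ is small. So does the law of $X_r-cr$, because
$\pr(B_r^\varepsilon=0)>0$. This proves $\theta(0)=t_*$.

Next we check that $Y^\varepsilon$ creeps with high probability, uniformly in the level. Put
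$v_\varepsilon=\int_{|y|\le\varepsilon}|y|\,\Pi(dy)$ and assume $v_\varepsilon\le c/2$. Deleting the
positive jumps of $Y^\varepsilon$ leaves a smaller process with mean at least $c/2$ and without
overshoot. By Wald's identity, the mean passage time of $Y^\varepsilon$ at a level $l$ is thus at most
$2l/c$. By the strong Markov property, $2l/c$ also bounds the mean time spent by $Y^\varepsilon$ in
$[z-l,z)$ before its passage at $z$. Integrating (\ref{jump}) for $Y^\varepsilon$, we obtain, for every
$z>0$,
\begin{equation}\label{unif}
\pr(Y^\varepsilon\text{ does not creep over }z)\le\int_{(0,\varepsilon]}\frac{2l}{c}\,\Pi(dl)
\le\frac{2v_\varepsilon}{c}.
\end{equation}

Let $0<t<\theta(y)$, where $y=x-ct$. Take any $\delta>0$ such that $3\delta<t$, $2c\delta<x$ and
$T:=t+3\delta<\theta(y)$. It suffices to show that $\Sigma_x$ meets $I=(t-3\delta,T)$. By definition of
$\theta(y)$, there are $r\ge T$ and a null set $A\subset V=(y-c\delta,y+c\delta)$ with
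$\pr(X_r-cr\in A)>0$. Let
\[
V_\varepsilon=\{b\in V:\pr(b+Y^\varepsilon_r\in cr+A)>3/4\}.
\]
By (\ref{01}), $\pr(B_r^\varepsilon\in V_\varepsilon)>0$ for all small $\varepsilon$.

Let $H_\varepsilon$ be the event that $B^\varepsilon_\delta\in V_\varepsilon$, that on $[0,\delta]$ all
negative jumps of $B^\varepsilon$ precede all positive ones, and that $B^\varepsilon$ does not jump in
$(\delta,T]$. The compound Poisson variables $B^\varepsilon_\delta$ and $B^\varepsilon_r$ have
equivalent laws, and jumps are exchangeable, so $\pr(H_\varepsilon)>0$. Set
$\tpr=\pr(\cdot\mid H_\varepsilon)$. Under $\tpr$, the process $Y^\varepsilon$ keeps its law and remains
independent of $B^\varepsilon$. The variable
\[
X_T+(Y^\varepsilon_r-Y^\varepsilon_T)=B^\varepsilon_\delta+Y^\varepsilon_r
\]
lies in the null set $cr+A$ with $\tpr$-probability greater than $3/4$. By (\ref{conv}),
$\sg(\tpr(X_T\in\cdot))>3/4$.

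On $H_\varepsilon\cap\{\sup_{s\le T}|Y^\varepsilon_s-cs|<c\delta\}$ we have, for $s\le\delta$,
\[
X_s\le2c\delta+\max(0,y+c\delta)<x.
\]
On $[\delta,T]$ we have $X=B^\varepsilon_\delta+Y^\varepsilon$, and $z=x-B^\varepsilon_\delta$ lies in
$(ct-c\delta,ct+c\delta)$. So $\tau_x$ is the passage time of $Y^\varepsilon$ at level $z$, which
belongs to $[t-2\delta,t+2\delta]\subset I$. With (\ref{unif}), this gives
$\tpr(\tau_x\in I,\Cr_x)\to1$ as $\varepsilon\to0$. Thus (\ref{test}) holds for small $\varepsilon$,
and (iii) is proved.

The last assertion of Theorem \ref{th1} follows from (i)--(iii): in case (iii) with $t_*>0$, take
$x<ct_*$ and $t=x/c$.

\subsection{Continuity of the density at $t>0$}\label{sscont}

We prove Theorem \ref{th2}(ii). Introduce the killed semigroup on $(0,\infty)$ and the difference
quotients
\[
Q_t(x,dy)=\pr(x-X_t\in dy,\ \tau_x>t),\qquad f_h(t,x)=\frac1h\,\pr(t<\tau_x\le t+h).
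\]
By the Markov property,
\begin{equation}\label{markov}
f_h(s+t,x)=\int Q_s(x,dy)\,f_h(t,y).
\end{equation}

\noindent
\textit{Step} 1: We assume (\ref{L1}) and construct $f$.

The measure $Q_s(x,\cdot)$ has a density bounded by that of $\mu_s$. So (\ref{markov}) with $s=t_0/2$
and Lemma \ref{l1} give a constant $C(t_0)$ such that
\begin{equation}\label{bound}
f_h(t,x)\le C(t_0),\qquad t\ge t_0,\ x>0,\ h>0.
\end{equation}

The map $(t,x)\mapsto Q_t(x,\cdot)$ is continuous in total variation on $(0,\infty)^2$. To see this,
fix $(t,x)$ and $s<t$. By Fourier inversion and Scheff\'e's lemma, $(u,z)\mapsto\mu_u*\delta_z$ is
continuous in total variation for $u>0$. Hence so is
$(t',x')\mapsto\pr(x'-X_{t'}\in\cdot,\ \bar X_s<x)$ for $t'>s$. The distance from this measure to
$Q_{t'}(x',\cdot)$ is at most
\[
\pr\bigl(\{\bar X_s<x\}\triangle\{\bar X_{t'}<x'\}\bigr).
\]
This tends to $0$ as $(s,t',x')\to(t,t,x)$. Indeed, $\bar X$ is a.s.\ continuous at $t$, and
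$\pr(\bar X_t=x)=0$ by (F3), since the $\mu_u$ have no atoms.

By (\ref{markov}) and (\ref{bound}), for $t,t'>t_0$,
\[
|f_h(t,x)-f_h(t',x')|\le C(t_0)\,\|Q_{t-t_0}(x,\cdot)-Q_{t'-t_0}(x',\cdot)\|.
\]
So the family $(f_h)$ is equicontinuous. Along some sequence $h\to0$ it converges locally uniformly to
a continuous function $f$ that satisfies (\ref{bound}). Since
$\int_a^bf_h(t,x)\,dt\to\pr(a<\tau_x\le b)$, the function $f(\cdot,x)$ is a density of $\tau_x$.

\medskip\noindent
\textit{Step} 2: We prove the converse.

Fix $t_0>0$. By the hypothesis, (F1) and (F2), the law of $(G,\bar X_{\ee})$ on the event
$\{G\ge t_0\}$ has a bounded density in the plane. By the independence in (F2), so does the law of
$(\ee,X_{\ee})$ on this event. The event contains $\{\ee>2t_0,\ \bar X_{\ee}>\bar X_{\ee/2}\}$. As
$t_0$ is arbitrary, the measure $\pr(X_t\in dy,\ \bar X_t>\bar X_{t/2})$ has a bounded density for
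almost every $t>0$.

We now exchange the two halves of the path on $[0,t]$, as in proofs of the ballot theorem. This
preserves the law of the path and the value of $X_t$. Let $a_1,a_2$ be the increments of the two halves,
and $M_1,M_2$ their suprema measured from their starting points. If $X_t=a_1+a_2>0$, then
$a_1+M_2>M_1$ or $a_2+M_1>M_2$. So one of the two paths satisfies $\bar X_t>\bar X_{t/2}$, and
\[
\mu_t(dy)\le2\,\pr(X_t\in dy,\ \bar X_t>\bar X_{t/2})\quad\text{on }(0,\infty).
\]
Thus $\mu_t$ has a bounded density on $(0,\infty)$ for almost every $t$. Lemma \ref{l2} in the Appendix
then gives (\ref{L1}).

\subsection{Existence of higher derivatives at $t>0$}\label{sssm}

We prove Theorem \ref{th2}(iii). The Hartman--Wintner condition implies (\ref{L1}), hence
(\ref{bound}). For a finite measure $\nu$, put $D_z\nu=\|\nu*\delta_z-\nu\|$. Proposition \ref{p1} in
the Appendix states that, for each $t>0$,
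\[
\sup_{x>0}D_zQ_t(x,\cdot)\le C(t)|z|^{1/20}.
\]
What matters is that the exponent does not depend on $t$. We compare $Q_{t+h}(x,\cdot)$ and
$Q_t(x,\cdot)$ with $\pr(x-X_{t+h}\in\cdot,\ \tau_x>t)$. For $h\le1$, using (\ref{bound}),
(\ref{small}) and Jensen's inequality, we get
\[
\|Q_{t+h}(x,\cdot)-Q_t(x,\cdot)\|\le hf_h(t,x)+\esp\bigl(2\wedge C(t)|X_h|^{1/20}\bigr)
\le C'(t)h^{1/40}.
\]
So $Q_{t+h}-Q_t$ has norm at most $C'(t)h^{1/40}$ as an operator on bounded Borel functions.

Let $u(t)=\pr(\tau_x>t)=Q_t1(x)$, and let $\Delta_h$ be the forward difference with step $h$. For
$t\ge t_0>0$ and $n\ge1$, the semigroup property gives
\[
|\Delta_h^nu(t)|=\bigl|Q_{t-t_0}(Q_{t_0/n+h}-Q_{t_0/n})^n1(x)\bigr|\le C'(t_0/n)^n\,h^{n/40}.
\]
A continuous function on an interval whose differences of order $n$ are uniformly $O(h^\alpha)$, with
$k<\alpha<n$, is of class $C^k$ (\cite{DL}, Chapter 6, Theorem 3.1). Since $n$ and $t_0$ are arbitrary,
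$u$ is $C^\infty$ on $(0,\infty)$, and so is $f(\cdot,x)=-u'$.

\subsection{Analyticity in the presence of a Gaussian part}\label{ssan}

We prove Theorem \ref{th2}(iv). Fix $\delta\in(0,\pi/4)$ and consider complex $q$ with $r=|q|\ge1$ and
$|\arg q|<\pi-\delta$. For $\eta\in(0,1]$, to be chosen, and a complex measure $\nu$, set
\[
\bar y=|y|\wedge1,\qquad w(y)=(1+\eta\sqrt r\,\bar y)^2,\qquad\|\nu\|_w=\int w\,d|\nu|.
\]
As $w\ge1$ and $w(y+z)\le w(y)w(z)$, this norm dominates $\|\cdot\|$ and is submultiplicative for
convolution.

\medskip\noindent
\textit{Step} 1: We continue the resolvent of $X$ analytically, by the usual perturbation series.

The function $G_q(y)=e^{-\sqrt{2q}|y|/\sigma}/(\sigma\sqrt{2q})$ has Fourier transform
$(q+\sigma^2\xi^2/2)^{-1}$. Since $\re\sqrt q\ge\sqrt r\sin(\delta/2)$, we have
\[
\|G_q\|_w\le C/r,\qquad\|G_q'\|_w\le C/\sqrt r,\qquad\|G_q''\|_w\le C,
\]
where $G_q''$ is a measure and $C$ depends on neither $q$ nor $\eta$. Define
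\[
A_q=-mG_q'+\int\bigl(G_q(\cdot-y)-G_q+y\1_{\{|y|\le1\}}G_q'\bigr)\Pi(dy).
\]
For $|y|\le r^{-1/2}$, Taylor's formula bounds the norm of the integrand by $Cy^2$. For
$|y|>r^{-1/2}$, the triangle inequality bounds it by $C(\eta^2\bar y^2+\bar yr^{-1/2})$. Hence
\[
\|A_q\|_w\le\frac{C}{\sqrt r}+C\eta^2\int\bar y^2\,\Pi(dy)
+C\int\bigl(\bar y^2\wedge\bar yr^{-1/2}\bigr)\Pi(dy).
\]
We fix $\eta$ small and then $r_0\ge1$ large, so that $\|A_q\|_w\le1/2$ on
$D=\{|q|>r_0,\ |\arg q|<\pi-\delta\}$. Then $R_q=G_q*\sum_{n\ge0}A_q^{*n}$ is holomorphic on $D$ for the
total variation norm, and $\|R_q\|_w\le C/r$. Its Fourier transform is $1/(q+\psi)$, so
$R_q=\int_0^\infty e^{-qt}\mu_t\,dt$ for real $q\in D$. Its image $R_q^+$ under $y\mapsto y^+$ is also
holomorphic, and satisfies the same bound because $w(y^+)\le w(y)$.

\medskip\noindent
\textit{Step} 2: We transfer this to the supremum.

Conditioning on the first stick in (F3) gives a form of Spitzer's identity:
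\[
t\,\pr(\bar X_t\in\cdot)=\int_0^t\pr(X_s^+\in\cdot)*\pr(\bar X_{t-s}\in\cdot)\,ds.
\]
So $M_q=\int_0^\infty e^{-qt}\pr(\bar X_t\in\cdot)\,dt$ solves $\partial_qM_q=-R_q^+*M_q$ for real
$q>r_0$. With $\exp_*$ the convolution exponential and $q_0>r_0$,
\[
M_q=M_{q_0}*\exp_*\Bigl(-\int_{q_0}^qR_z^+\,dz\Bigr).
\]
This formula extends $M$ holomorphically to the simply connected domain $D$. Take $q_0=r$ and integrate
along the arc $|z|=r$, on which the weight $w$ does not change. Using (\ref{small}), we get
\[
\|M_q\|_w\le e^{\pi C}\|M_r\|_w\le C\int_0^\infty e^{-rt}(1+rt)\,dt\le C/r.
\]
On $[x,\infty)$ we have $w\ge\eta^2r(x\wedge1)^2$. Therefore
$\esp(e^{-q\tau_x})=qM_q([x,\infty))$ has a holomorphic extension to $D$ which is $O(1/|q|)$.

\medskip\noindent
\textit{Step} 3: We invert the Laplace transform.

For large $\omega$, the domain $D$ contains the sector $\{|\arg(q-\omega)|<\pi-\delta\}$. A holomorphic
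function on this sector which is $O(1/|q-\omega|)$ is the Laplace transform of a function that is
holomorphic on $\{|\arg t|<\pi/2-\delta\}$ and $O(e^{\omega\re t})$ on every smaller sector
(\cite{ABHN}, Theorem 2.6.1). By uniqueness of Laplace transforms, this function extends $f(\cdot,x)$.
Letting $\delta\to0$ gives the extension to $\{\re t>0\}$.

Finally, the functions $z\mapsto f(tz,x)$, $0<t\le1$, are uniformly bounded on bounded subsets of
$\{|\arg z|<\pi/4\}$, so they form a normal family. By Theorem \ref{th2}(i), any limit point $g$ as
$t\to0$ satisfies
\[
\int_0^zg(u)\,du=\lim_{t\downarrow0}\frac{\pr(\tau_x\le tz)}{t}=zf(0,x),\qquad z>0.
\]
So $g\equiv f(0,x)$, and $f(t,x)\to f(0,x)$. This ends the proof of Theorem \ref{th2}.

\section*{Appendix}

The first lemma shows that averaging over the level always produces a locally bounded density.

\begin{lemma}\label{l1}
For every L\'evy process and every $t_0>0$ there is $C$ such that, for all Borel functions $g\ge0$, all
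$t\ge t_0$ and all $h>0$,
\[
\int_0^\infty g(y)\,\pr(t<\tau_y\le t+h)\,dy\le Ch\max(\|g\|_1,\|g\|_\infty).
\]
\end{lemma}

\begin{proof}
If $t<\tau_y\le t+h$, then $\bar X_t\le y\le\bar X_{t+h}$. So it suffices to prove that
\[
\phi(t):=\esp\bigl(1\wedge(\bar X_{t+h}-\bar X_t)\bigr)\le Ch,
\]
and we may assume $h\le t_0$. We have $\bar X_{t+h}-\bar X_t=(\bar X'_h-(\bar X_t-X_t))^+$, where $X'$
is a copy of $X$ independent of $\F_t$. By time reversal, $\bar X_t-X_t$ has the law of
$-\inf_{s\le t}X_s$. Hence $\phi$ is nonincreasing. With $n=\lfloor t_0/h\rfloor\ge t_0/(2h)$,
\[
n\,\phi(t)\le\esp\sum_{k=0}^{n-1}1\wedge(\bar X_{(k+1)h}-\bar X_{kh}).
\]
Let $N$ be the number of jumps of $B^1$ in $[0,t_0]$, and $S=\sup_{s\le t_0}|Y^1_s|$. The intervals
$(kh,(k+1)h]$ which contain one of these jumps contribute at most $N$ to the sum. On each of the $N+1$
periods delimited by these jumps, $\bar X$ increases by at most $2S$. So the sum is at most
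$N+2(N+1)S$, which is integrable and does not depend on $h$.
\end{proof}

\begin{lemma}\label{l2}
Suppose that $X$ creeps upwards and that there are arbitrarily small $t>0$ for which $\mu_t$ has a
bounded density on $(0,\infty)$. Then (\ref{L1}) holds.
\end{lemma}

\begin{proof}
We may assume $\sigma=0$. We use an exponential tilt to move the mass to the positive half-line. For
$\lambda\ge1$, let $Z$ be the process $X$ deprived of its jumps in $(1/\lambda,\infty)$, and write
$\esp(e^{zZ_t})=e^{t\varphi_\lambda(z)}$ for $\re z\ge0$. We claim that there are a continuous function
$K$ tending to infinity and constants $c_1,c_2>0$ such that, for large $\lambda$,
\begin{equation}\label{K}
\varphi_\lambda(\lambda)\ge c_1K(\lambda),\qquad
\varphi_\lambda(2\lambda)+\Pi((1/\lambda,\infty))\le c_2K(\lambda).
\end{equation}

If $X$ has bounded variation, then $\varphi_\lambda(j\lambda)-cj\lambda$ (for $j=1,2$) and
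$\Pi((1/\lambda,\infty))$ are $O(\int(1\wedge\lambda|y|)\Pi(dy))=o(\lambda)$. So $K(\lambda)=\lambda$
works. Otherwise, set
\[
K(\lambda)=\int_{(-1,0)}(\lambda^2y^2\wedge\lambda|y|)\,\Pi(dy),\qquad
K_+(\lambda)=\int_{(0,1]}(\lambda^2y^2\wedge\lambda y)\,\Pi(dy).
\]
The ratio $K(\lambda)/\lambda$ is nondecreasing, $K(\lambda)/\lambda^2$ is nonincreasing, and
(\ref{vigon}) reads
\[
\int_0^1\frac{\Pi((u,\infty))}{uK(1/u)}\,du<\infty.
\]
If $K(\lambda)/\lambda$ were bounded, the negative jumps would have bounded variation, and by this
condition so would the positive ones. Thus $K(\lambda)/\lambda\to\infty$. The two monotonicity
properties give $(\lambda^2u\wedge\lambda)/K(\lambda)\le1/(uK(1/u))$. By dominated convergence,
\[
\frac{K_+(\lambda)}{K(\lambda)}
\le2\int_0^1\frac{\lambda^2u\wedge\lambda}{K(\lambda)}\,\Pi((u,\infty))\,du\longrightarrow0.
\]
Now $\Pi((1/\lambda,\infty))=O(1+K_+(\lambda))$ and, for $j=1,2$,
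\[
\varphi_\lambda(j\lambda)=\int_{(-1,0)}(e^{j\lambda y}-1-j\lambda y)\,\Pi(dy)+O(\lambda+K_+(\lambda)).
\]
The last integral lies between two positive multiples of $K(\lambda)$. This proves (\ref{K}).

Fix $t$ such that $\mu_t(dy)\le C_t\,dy$ on $(0,\infty)$. We have $X_t=Z_t$ on an event that is
independent of $Z$ and has probability $e^{-t\Pi((1/\lambda,\infty))}$. So on $(0,\infty)$ the variable
$Z_t$ has a density $p\le C_te^{t\Pi((1/\lambda,\infty))}$. The function
$k(y)=e^{\lambda y}p(y)\1_{\{y>0\}}$ then satisfies $\|k\|_2^2\le C_te^{c_2tK(\lambda)}$. On the other
hand,
\[
\re\varphi_\lambda(\lambda+i\xi)
=\varphi_\lambda(\lambda)-\int_{y\le1/\lambda}(1-\cos\xi y)e^{\lambda y}\,\Pi(dy)
\ge c_1K(\lambda)-3\re\psi(\xi).
\]
So for large $\lambda$ we have $|\esp(e^{(\lambda+i\xi)Z_t})|\ge2$ on the set
$\{\xi:\re\psi(\xi)\le c_1K(\lambda)/4\}$. The event $\{Z_t\le0\}$ contributes at most $1$ to this
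expectation, hence $|\hat k|\ge1$ on this set. By Plancherel's formula and the continuity of $K$, for
all large $u$,
\[
\mathrm{Leb}\{\xi:\re\psi(\xi)\le u\}\le2\pi C_te^{4c_2tu/c_1}.
\]
Therefore $e^{-s\psi}$ is integrable for $s>4c_2t/c_1$, and $t$ can be taken arbitrarily small.
\end{proof}

\begin{lemma}\label{l3}
Let $\gamma$ be a probability measure with $\int|y|\,\gamma(dy)\le C_1$ and
$|\hat\gamma(v)|\le C_1(1+|v|)^{-a}$ for all $v$, where $0<a\le3/4$. Then, for every half-line $H$ and
every $|\xi|\ge3$,
\[
|\widehat{\1_H\gamma}(\xi)|\le C_2\bigl(\log|\xi|+1/a\bigr)|\xi|^{-a},
\]
where $C_2$ depends only on $C_1$.
\end{lemma}

\begin{proof}
The measure $\gamma$ has no atoms, and by taking complements we may assume $H=(b,\infty)$. Dirichlet's
integral gives
\[
\widehat{\1_H\gamma}(\xi)=\frac{\hat\gamma(\xi)}2+\frac1{2\pi i}\int_0^\infty
\frac{e^{-ivb}\hat\gamma(\xi+v)-e^{ivb}\hat\gamma(\xi-v)}{v}\,dv.
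\]
On $v\le1/|\xi|$ we replace $\hat\gamma(\xi\pm v)$ by $\hat\gamma(\xi)$, with an error of at most
$2C_1/|\xi|$. What remains is $O(|\xi|^{-a})$, because $\int_0^s\sin(vb)\,dv/v$ is bounded uniformly in
$s$ and $b$. On the ranges $[1/|\xi|,|\xi|/2]$, $[|\xi|/2,2|\xi|]$ and $[2|\xi|,\infty)$ we use the
bound on $\hat\gamma$. They contribute $O(|\xi|^{-a}\log|\xi|)$,
$O(|\xi|^{-1}\int_0^{3|\xi|}v^{-a}dv)=O(|\xi|^{-a})$ and $O(|\xi|^{-a}/a)$ respectively.
\end{proof}

\begin{proposition}\label{p1}
Under the Hartman--Wintner condition, for every $t>0$ there is $C(t)$ such that
$D_zQ_t(x,\cdot)\le C(t)|z|^{1/20}$ for all $x>0$ and $z\in\R$.
\end{proposition}

\begin{proof}
Constants may depend on $t$ and on $X$ only. It suffices to consider small $z\ne0$. Put
\[
\xi_0=|z|^{-1/2},\qquad L=\log\xi_0,\qquad u_0=\frac{t\log L}{4L}.
\]
In the representation (F3), call a stick \emph{long} if $\ell_k>u_0$, and \emph{short} otherwise. The
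number $n$ of long sticks is at most $4L/\log L$.

\medskip\noindent
\textit{Step} 1: We prove that the total length $S$ of the short sticks satisfies
$\pr(S>t/2)\le|z|^{1/2}$.

The sticks form a Poisson--Dirichlet partition of $[0,t]$ with parameter $1$. Its factorial moment
densities are $\1_{\{s_1+\dots+s_j<t\}}/(s_1\cdots s_j)$; see \cite{Wa}. Expanding the product, we get
$\esp\prod_k(1+g(\ell_k))\le\exp\int_0^tg(s)\,ds/s$ for $g\ge0$. With $\lambda=4L/t$, this gives
\[
\esp(e^{\lambda S})\le\exp\int_0^{u_0}\frac{e^{\lambda s}-1}{s}\,ds\le\exp(e^{\lambda u_0})=e^L.
\]
By Markov's inequality, $\pr(S>t/2)\le e^{-L}=|z|^{1/2}$.

\medskip\noindent
\textit{Step} 2: Let $\gamma_u$ be the law of $Y^1_u$. Let $J$ be a set of long sticks of total length
at least $t/4$, and let $H_k$, $k\in J$, be arbitrary half-lines. We prove that the convolution $\nu$ of
the measures $\1_{H_k}\gamma_{\ell_k}$, $k\in J$, satisfies
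\begin{equation}\label{nu}
D_z\nu\le C|z|^{1/18}.
\end{equation}

Removing the jumps of $B^1$ changes $\re\psi$ by a bounded amount. So the Hartman--Wintner condition
gives $C_1$ such that, for all $u\le t$,
\[
|\hat\gamma_u(v)|\le C_1(1+|v|)^{-40u/t},\qquad\int|y|\,\gamma_u(dy)\le C_1.
\]
We apply Lemma \ref{l3} with $a_k=\min(40\ell_k/t,3/4)$. For large $L$ we have $a_k\ge10(\log L)/L$. If
$l=\log|\xi|\ge L$, it follows that $a_kl\ge10\log l$. Hence, for large $L$,
\[
C_2(l+1/a_k)\le2C_2l\le l^{10/9}\le|\xi|^{a_k/9},
\]
and the $k$th factor of $\hat\nu(\xi)$ has modulus at most $|\xi|^{-8a_k/9}$. Since
$\sum_{k\in J}a_k\ge3/4$, we obtain $|\hat\nu(\xi)|\le|\xi|^{-2/3}$ for $|\xi|\ge\xi_0$. Thus $\nu$ has
a square integrable density and, by Plancherel's formula,
\[
\|\nu*\delta_z-\nu\|_2^2\le C\bigl(z^2\xi_0^3+\xi_0^{-1/3}\bigr)\le C|z|^{1/6}.
\]
Moreover $\nu\le\gamma_u$ with $u=\sum_{k\in J}\ell_k\le t$, so $\int|y|\,\nu(dy)\le C_1$. The
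Cauchy--Schwarz inequality on $[-R,R]$ and Markov's inequality outside it give
$D_z\nu\le C\sqrt R\,|z|^{1/12}+C/R$. The choice $R=|z|^{-1/18}$ proves (\ref{nu}).

The restriction of $\mu_u$ to a half-line is a mixture, over the values of $B^1_u$, of translates of
restrictions of $\gamma_u$ to half-lines. So (\ref{nu}) also holds with $\mu_{\ell_k}$ in place of
$\gamma_{\ell_k}$.

\medskip\noindent
\textit{Step} 3: We sum over the signs of the long sticks.

The quantity $D_z\nu$ is invariant under translations and reflections of $\nu$, and does not increase
under convolution with a subprobability. For a half-line $H$ and a positive measure $\nu$, we also have
$D_z(\1_H\nu)\le2D_z\nu$, since
\[
\nu\bigl(H\triangle(H+z)\bigr)=|\nu(H+z)-\nu(H)|\le D_z\nu.
\]

Condition on the sticks, with $S\le t/2$, and on the $\zeta_k$ attached to the short ones. Split the law
of the remaining $\zeta_k$ into $2^n$ pieces according to their signs. On each piece,
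$(\sum\zeta_k^+,\sum\zeta_k^-)$ is distributed as a product $\nu_+\otimes\nu_-$ of subprobabilities. The
contribution of this piece to $Q_t(x,\cdot)$ is the image of $(\1_{(-\infty,x)}\nu_+)\otimes\nu_-$ under
$(a,b)\mapsto x-a+b$. The value of $D_z$ on this contribution is therefore at most
$2\min(D_z\nu_+,D_z\nu_-)$.

The long sticks of one of the two signs have total length at least $t/4$. So Step 2 bounds this minimum
by $C|z|^{1/18}$. Together with Step 1, this gives
\[
D_zQ_t(x,\cdot)\le2|z|^{1/2}+C\,2^{4L/\log L}\,|z|^{1/18}.
\]
Since $2^{4L/\log L}=|z|^{-o(1)}$ as $z\to0$, the proposition follows.
\end{proof}

\end{document}
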